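\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\UU}{\mathbb U}
\newcommand{\LL}{\mathbb L}
\newcommand{\BMO}{{\rm BMO}(\mathbb R)}
\newcommand{\BE}{{\rm BE}}
\newcommand{\CA}{{\rm CA}}
\newcommand{\ICA}{{\rm ICA}}

\title[Sectors and Riemann mapping parametrization]
{Sectors, holomorphic motions, and the Riemann mapping
parametrization of chord-arc curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wei and Matsuzaki answered a question of Katznelson, Nag and Sullivan by
proving that the Riemann mapping and the conformal welding of a chord-arc
curve depend discontinuously on its arc-length parametrization. We prove this
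by a direct computation with sectors: when the angle changes, the preimage of
the vertex moves, and a moving singularity is discontinuous in BMO. The
earlier proof rests on a biholomorphic correspondence between parametrized
chord-arc curves and BMO functions. Ours does not need it, but we also give a
separate short proof of that correspondence by holomorphic motions.
\end{abstract}

\maketitle

\section{Introduction}

A Jordan curve $\Gamma$ through $\infty$ is a chord-arc curve with constant
$K$ if each of its bounded subarcs has length at most $K$ times the distance
between the endpoints. Such a curve can be parametrized by arc length, and
also by the boundary values of a Riemann mapping. We are concerned with the
dependence of the second parametrization on the first.

Wei and Matsuzaki \cite{WM} placed both in one space $\CA$ of parametrized
chord-arc curves $\gamma:\R\to\C$ fixing $0$, $1$ and $\infty$. It lies in the
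product $T_b(\UU)\times T_b(\LL)$ of the BMO Teichm\"uller spaces of the two
half-planes, and $L(\gamma)=\log\gamma'$ maps it into $\BMO$. Write $\ICA$ and
${\rm RM}^\circ$ for the subsets of arc-length and of Riemann mapping
parametrizations, and $\Omega=L(\ICA)$. If $h^+$ and $h^-$ are the boundary
values of the normalized Riemann mappings onto the left and the right side of
$\gamma$, then the maps in question are
\begin{align*}
\Phi|_{\ICA}&:\ICA\to{\rm RM}^\circ, & \gamma&\mapsto h^+,\\
\rho&:\Omega\to\BMO, & L(\gamma)&\mapsto\log\bigl((h^-)^{-1}\circ h^+\bigr)'.
\end{align*}

Coifman and Meyer \cite{CM} showed that the change of parameter
$(h^+)^{-1}\circ\gamma$ is a real-analytic function of $L(\gamma)\in\Omega$.
Katznelson, Nag and Sullivan \cite[p.303]{KNS} asked whether $\rho$ is
continuous. For Weil--Petersson curves the corresponding map is continuous, by
Shen and Wu \cite{SW}. For chord-arc curves the answer is negative, and this
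is the main result of \cite{WM} (Theorem 1.4 there). We prove it in the
following explicit form.

\begin{theorem}\label{main}
Neither $\Phi|_{\ICA}$ nor $\rho$ is continuous. More precisely,
\begin{equation}\label{path}
\gamma_t(x)=\begin{cases}x&(x\ge-1)\\ -1+e^{2it}(x+1)&(x\le-1)\end{cases}
\qquad(0\le t<1)
\end{equation}
is a continuous path in $\ICA$ starting at the identity. For every
$t\in(0,1)$, the map $\Phi|_{\ICA}$ is discontinuous at $\gamma_t$, and $\rho$
is discontinuous at $L(\gamma_t)$. The assertion on $\Phi|_{\ICA}$ remains
true if ${\rm RM}^\circ$ is given the weaker topology of the universal
Teichm\"uller space.
\end{theorem}

The proof in \cite{WM} starts from an example of Lehto
\cite[Theorem III.3.3]{Le} on the discontinuity of composition, and transports
it into $\ICA$. This takes the Coifman--Meyer theorem, the local invertibility
of their map, the partial topological group structure of $T_b$, and Theorem
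\ref{biholo} below. Our proof uses none of these. The Riemann mappings for
\eqref{path} are power functions, and we read off that their singular points
move with $t$. Beyond the setup of the problem, the only theorem used is the
continuity of the classical Bers embedding, and the assertion on $\rho$ does
not need even that.

A moving singularity is also the mechanism of Lehto's example, and the welding
of a corner is classical (cf.\ \cite{KNS}). What we add is the observation
that a change of angle already produces this motion, while the corner stays
fixed in the arc-length parameter. With three corners, the same idea shows
that no other normalization of the Riemann mappings restores continuity
(Proposition \ref{three}).

The other principal result of \cite{WM} (Theorem 1.1 there) is of independent
interest, since it contains the Coifman--Meyer theorem. We give a short proof
of it as well.

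\begin{theorem}\label{biholo}
The set $\CA$ is open in $T_b(\UU)\times T_b(\LL)$, and $L$ maps it
biholomorphically onto an open subset of $\BMO$.
\end{theorem}

In \cite{WM}, the local inverse of $L$ comes from Semmes' quasiconformal
extension of a perturbed chord-arc curve \cite[Proposition 4.13]{Se}, which
requires Carleson estimates for the dilatation and a proof that it varies
holomorphically. Matsuzaki \cite{Ma} has since reworked parts of the argument
and applied the theorem to the Cauchy transform. We avoid constructing such a
family of extensions. The $\lambda$-lemma gives holomorphy in the universal
Teichm\"uller space, Lavrentiev's theorem gives local boundedness in $T_b$,
and the two together give holomorphy in $T_b$.

Section 2 fixes the definitions. Section 3 contains the whole proof of Theorem
\ref{main}. Sections 4 and 5 are independent of Section 3 and prove Theorem
\ref{biholo}.

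\section{Preliminaries}

\subsection{BMO functions}
Let $u_I$ denote the mean of a function $u$ over a bounded interval $I$. The
Banach space $\BMO$ consists of the complex-valued functions, modulo
constants, for which $\|u\|_*=\sup_I|I|^{-1}\int_I|u-u_I|$ is finite. On every
interval centered at $p$, the mean oscillation of $\log|x-p|$ is $2/e$ and
that of $1_{(-\infty,p)}$ is $1/2$. Shrinking the interval, we see that if $v$
is continuous at $p$ and $c\in\C$, then
\begin{equation}\label{osc}
\bigl\|c\log|x-p|+v\bigr\|_*\ge 2|c|/e,\qquad
\bigl\|c\,1_{(-\infty,p)}+v\bigr\|_*\ge |c|/2.
\end{equation}

\subsection{Teichm\"uller spaces}
A map is {\it normalized} if it fixes $0$, $1$ and $\infty$. Let $\UU$ and
$\LL$ be the upper and lower half-planes, and $M(\UU)$ the open unit ball of
$L^\infty(\UU)$. Its subset $\mathcal M(\UU)$ is defined by
$$
\|\mu\|_c^2=\sup_I\frac1{|I|}\iint_{I\times(0,|I|)}
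\frac{|\mu(z)|^2}{|y|}\,dxdy<\infty,
$$
and carries the norm $\|\mu\|_\infty+\|\mu\|_c$. Two elements of $M(\UU)$ are
equivalent if the normalized quasiconformal self-maps of $\UU$ with these
dilatations agree on $\R$. The topological quotients of $M(\UU)$ and
$\mathcal M(\UU)$ are the {\it universal Teichm\"uller space} $T(\UU)$ and the
{\it BMO Teichm\"uller space} $T_b(\UU)$. Thus the inclusion $T_b\to T$ is
continuous. The same definitions apply to $\LL$.

Let $G(\mu^+,\mu^-)$ be the normalized quasiconformal map of $\C$ with
dilatation $\mu^+$ on $\UU$ and $\mu^-$ on $\LL$. The {\it Bers embedding}
sends $[\mu]\in T(\LL)$ to the Schwarzian derivative $\mathcal S_H$ of the
conformal map $H=G(0,\mu)|_{\UU}$. It is continuous for the norm
$\sup_{\UU}y^2|\mathcal S_H(z)|$ (see \cite[Chapter III]{Le}).

\subsection{BMO embeddings and their coordinates}
We follow the definitions of \cite{WM}. Let $\gamma:\R\to\C$ be a normalized
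parametrization of a Jordan curve through $\infty$. Let $H^+$ and $H^-$ be the
normalized conformal maps of $\UU$ and $\LL$ onto its left and right sides,
and put
$$
h^\pm=H^\pm|_\R,\qquad f^\pm=(h^\pm)^{-1}\circ\gamma .
$$
If $\gamma=G(\mu^+,\mu^-)|_\R$, then $f^\pm$ are the boundary maps which
represent the classes $[\mu^\pm]$. These classes are the {\it Bers
coordinates} of $\gamma$. We call $\gamma$ a {\it BMO embedding} if $\mu^\pm$
can be taken in $\mathcal M$. The Bers coordinates identify the set $\BE$ of
BMO embeddings with $T_b(\UU)\times T_b(\LL)$, and subsets of $\BE$ carry the
induced topology. The branch of $\log\gamma'$ is fixed by
\begin{equation}\label{L}
L(\gamma)=\log(h^+)'\circ f^++\log(f^+)',
\end{equation}
where $\log(h^+)'$ is the boundary function of $\log(H^+)'$.

The set $\CA$ consists of those $\gamma\in\BE$ whose images are chord-arc
curves. In it, $\ICA$ is defined by the condition that $|\gamma'|$ be
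constant, and ${\rm RM}^\circ$ by $\gamma=h^+$. For $h^+\in{\rm RM}^\circ$,
the first Bers coordinate is $[0]$ and the Bers embedding of the second is
$\mathcal S_{H^+}$. The second coordinate is represented by the {\it conformal
welding} $(h^-)^{-1}\circ h^+$, which is denoted by $\Pi^*(h^+)$ in \cite{WM}.
Hence our $\rho$ is the map $L\circ\Pi^*\circ\Phi|_{\ICA}\circ L^{-1}$ of that
paper.

\section{Discontinuity along a family of sectors}

\begin{proof}[Proof of Theorem \ref{main}]
{\it The path is continuous.} In polar coordinates $z=-1+re^{i\theta}$, set
$$
G_t(z)=-1+re^{i(\theta+t(1-\cos\theta))}.
$$
The new angle has derivative $1+t\sin\theta\in[1-t,1+t]$, so $G_t$ is a
bi-Lipschitz homeomorphism of $\C$. It extends $\gamma_t$, and its dilatation
is
$$
\mu_t=-e^{2i\theta}\frac{t\sin\theta}{2+t\sin\theta}.
$$
Hence $|\mu_t-\mu_s|\le2|t-s||\sin\theta|$. We have $\sin^2\theta/|y|\le1/r$,
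and the integral of $1/r$ over any square of side $\ell$ is at most
$2\pi\ell+\ell<9\ell$ (consider $r<\ell$ and $r\ge\ell$ separately).
Therefore, on both half-planes,
$$
\|\mu_t-\mu_s\|_\infty+\|\mu_t-\mu_s\|_c\le8|t-s|.
$$
As $\mu_0=0$, this shows that $\gamma_t$ is a continuous path in $\BE$. It
lies in $\ICA$, because $|\gamma_t'|=1$ and the boundary of a sector is a
chord-arc curve.

\smallskip
{\it The Riemann mappings.} The two sides of $\gamma_t$ are sectors with
vertex $-1$ and angles $\pi\alpha_t=\pi+2t$ and $\pi\beta_t=\pi-2t$. Thus
$$
H_t^+(z)=\Bigl(1+\frac z{a_t}\Bigr)^{\alpha_t}-1,\qquad
H_t^-(z)=\Bigl(1+\frac z{b_t}\Bigr)^{\beta_t}-1,
$$
where the condition $H_t^\pm(1)=1$ gives $a_t=(2^{1/\alpha_t}-1)^{-1}$ and
$b_t=(2^{1/\beta_t}-1)^{-1}$. In particular, $a_s\ne a_t$ whenever $s\neq t$.

Since $\arg(h_t^+)'=2t\,1_{(-\infty,-a_t)}$ and $f_t^+(-1)=-a_t$, formula
\eqref{L} gives $L(\gamma_t)=2it\,1_{(-\infty,-1)}$. So $L(\gamma_t)$ is a
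continuous path in $\Omega$. The welding $g_t=(h_t^-)^{-1}\circ h_t^+$
satisfies $|1+g_t(x)/b_t|^{\beta_t}=|1+x/a_t|^{\alpha_t}$. By differentiation,
\begin{equation}\label{explicit}
\rho(L(\gamma_t))=\Bigl(\frac{\alpha_t}{\beta_t}-1\Bigr)\log|x+a_t|,\qquad
\mathcal S_{H_t^+}(z)=\frac{1-\alpha_t^2}{2(z+a_t)^2}.
\end{equation}

\smallskip
{\it The images are discontinuous.} Fix $t\in(0,1)$ and let $s\ne t$. For the
parameter $s$, both functions in \eqref{explicit} are continuous at the point
$-a_t$. We apply \eqref{osc} at this point to the first, and let
$z=-a_t+iy$ with $y\to0$ in the second. This yields
\begin{align*}
\|\rho(L(\gamma_t))-\rho(L(\gamma_s))\|_*
&\ge\frac2e\Bigl(\frac{\alpha_t}{\beta_t}-1\Bigr),\\
\sup_{\UU}y^2\bigl|\mathcal S_{H_t^+}(z)-\mathcal S_{H_s^+}(z)\bigr|
&\ge\frac{\alpha_t^2-1}2 .
\end{align*}
Both bounds are positive and independent of $s$. By the first, $\rho$ is
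discontinuous at $L(\gamma_t)$. By the second, $\Phi(\gamma_s)$ does not tend
to $\Phi(\gamma_t)$ as $s\to t$ in the topology of $T$, and hence not in that
of $T_b$.
\end{proof}

For a single corner, one could keep the singularity in place by normalizing
the Riemann mappings differently. The next proposition, which is a supplement
to the theorem, shows that this is impossible in general. For $0\le t\le1/10$,
put $\varepsilon_1=1/10+t$ and $\varepsilon_2=\varepsilon_3=1/10$, and let
$\Gamma_t$ be the image of
$$
x\mapsto\int_0^xe^{iv_t},\qquad
v_t=\pi\sum_{j=1}^3\varepsilon_j1_{(-\infty,-j)}.
$$
As $0\le v_t\le2\pi/5$, this is a Lipschitz graph and hence a chord-arc curve.
Moreover, $v_t\to v_0$ uniformly as $t\to0$.

\begin{proposition}\label{three}
Let $H_t^\pm$ be arbitrary conformal maps of $\UU$ and $\LL$ onto the left and
right sides of $\Gamma_t$ fixing $\infty$, and let
$g_t=(h_t^-)^{-1}\circ h_t^+$. Then neither $\log(h_t^+)'$ nor $\log g_t'$ is
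continuous in $\BMO$ at $t=0$.
\end{proposition}

\begin{proof}
The Schwarz--Christoffel formula gives
$(H_t^+)'(z)=c\prod_j(z-p_j)^{\varepsilon_j}$, where $p_3<p_2<p_1$ depend on
$t$. For $t=0$, the curve is symmetric in the bisector at its middle vertex,
so $p_2$ is the midpoint of $[p_3,p_1]$. For $t>0$ it is not the midpoint.
Otherwise $|(h_t^+)'|$ would be $|x-p_1|^t$ times a function symmetric about
$p_2$, and the image of $[p_3,p_2]$ would be longer than that of $[p_2,p_1]$,
whereas both have length $1$. Hence, for each $t>0$, one of the points
$p_j(0)$ is different from all the points $p_k(t)$.

The function $\arg(h_t^+)'$ is a step function with jumps of size
$\pi\varepsilon_j$ at $p_j$. The formula for $(H_t^-)'$ has exponents
$-\varepsilon_j$, so $\log g_t'$ differs from
$\sum_j2\varepsilon_j(1-\varepsilon_j)^{-1}\log|x-p_j|$ by a continuous
function. Both assertions now follow from \eqref{osc} at the unmatched point.
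\end{proof}

\section{Holomorphic families of BMO embeddings}

We turn to Theorem \ref{biholo}. An increasing homeomorphism $f$ of $\R$ is
{\it strongly quasisymmetric} if there are $C,\kappa>0$ such that
$|f(E)|/|f(I)|\le C(|E|/|I|)^\kappa$ for all bounded intervals $I$ and Borel
sets $E\subset I$. We call a family of such maps {\it uniform} if common
constants can be chosen. The following standard results will be used. All of
them predate \cite{WM}.

\begin{enumerate}
\item[(A)] A strongly quasisymmetric $f$ is locally absolutely continuous, and
$\log f'\in\BMO$. Inverses and compositions of uniform families are uniform
\cite{CF}. The map $u\mapsto u\circ f$ is a Banach automorphism of $\BMO$
\cite{Jo}.

\item[(B)] (Lavrentiev; see \cite{JK}.) If $\eta$ is a unit speed
parametrization of a chord-arc curve with constant $K$, oriented like $h^\pm$,
then $\eta^{-1}\circ h^\pm$ are strongly quasisymmetric with constants
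depending only on $K$.

\item[(C)] A map $f$ is strongly quasisymmetric if and only if it has a
quasiconformal extension to a half-plane with $\|\mu\|_\infty\le k<1$ and
$\|\mu\|_c\le N<\infty$. In each direction, the constants obtained depend only
on those given. See \cite[Theorems 2.3 and 4.2]{FKP} and their proofs, and
also \cite{AZ,BJ}.

\item[(D)] Let $B(\UU)$ be the Banach space of holomorphic $\varphi$ on $\UU$
with $\|\varphi\|_B=\|y^2\varphi\|_c<\infty$, and let $H=G(0,\mu)|_{\UU}$ for
$\mu\in\mathcal M(\LL)$. Then $\|\mathcal S_H\|_B$ is bounded in terms of $k$
and $N$ as in (C) \cite{AZ}. The Bers embedding is a homeomorphism of
$T_b(\LL)$ onto an open subset of $B(\UU)$, and this defines the complex
structure. The projection $\mathcal M(\LL)\to T_b(\LL)$ has local holomorphic
sections, and $[\mu]\mapsto\log H'$ is an equivalent chart with values in
${\rm BMOA}(\UU)$ \cite[Sections 5, 6]{SWei}; see \cite[Section 2]{Ma} for the
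half-plane statements. Here ${\rm BMOA}(\UU)$ is the space of holomorphic
Poisson integrals of BMO functions, normed by the boundary values. The same
holds with $\UU$ and $\LL$ exchanged.

\item[(E)] For each $z$, the value $G(\mu^+,\mu^-)(z)$ is holomorphic on
$M(\UU)\times M(\LL)$ \cite{AB}. Suppose that $W_\tau$ $(|\tau|<1)$ are
injections of a set into $\widehat\C$, pointwise holomorphic in $\tau$, with
$W_0={\rm id}$. Then for $|\tau|<1/3$ they extend to quasiconformal maps of
$\widehat\C$ whose dilatations are holomorphic in $\tau$ with values in
$L^\infty$ (the $\lambda$-lemma of \cite{BR}).

\item[(F)] If $H$ maps $\UU$ conformally onto a quasidisk and $H'$ has a
finite non-tangential limit $c$ at $x\in\R$, then $(H(z)-H(x))/(z-x)\to c$ as
$z\to x$ in $\UU\cup\R$ \cite[Proposition 4.7 and Theorem 5.5]{Pom}.
\end{enumerate}

We also recall that a map between open sets of Banach spaces is holomorphic if
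it is locally bounded and holomorphic on complex lines, and that a separately
holomorphic map on a product is holomorphic
\cite[Theorems 14.9 and 14.27]{Ch}.

The following criterion will give the holomorphy of both $L$ and its inverse.

\begin{lemma}\label{criterion}
Let $D$ be an open subset of a complex Banach space, and let $\gamma_p$
$(p\in D)$ be normalized parametrizations of Jordan curves through $\infty$.
Then $p\mapsto\gamma_p$ is a holomorphic map into $\BE$ if and only if
\begin{enumerate}
\item[(i)] $p\mapsto\gamma_p(x)$ is holomorphic on complex lines for every
$x\in\R$, and
\item[(ii)] near each point of $D$, the maps $f_p^\pm$ form a uniform family.
\end{enumerate}
\end{lemma}

\begin{proof}
By (D), a holomorphic map into $\BE$ lifts locally to a bounded holomorphic
map into $\mathcal M(\UU)\times\mathcal M(\LL)$. Then (i) follows from (E),
and (ii) from (C).

Conversely, assume (i) and (ii). Extend $f_p^\pm$ to self-maps $F_p^\pm$ of
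the half-planes by (C). The maps $H_p^\pm\circ F_p^\pm$ both equal $\gamma_p$
on $\R$, so they join to a quasiconformal map of $\C$. Hence $\gamma_p\in\BE$.
By (D), the Bers embeddings of its two coordinates are locally bounded in the
norm $\|\cdot\|_B$. It remains to prove that they are holomorphic on complex
lines. We may therefore assume that $p=\tau$ is a complex number near $0$.

By (i) and (E), the injections $\gamma_\tau\circ\gamma_0^{-1}$ of
$\gamma_0(\R)\cup\{\infty\}$ have quasiconformal extensions $W_\tau$ with
holomorphically varying dilatations. If $G_0$ is a quasiconformal extension of
$\gamma_0$, then $W_\tau\circ G_0$ extends $\gamma_\tau$. By the chain rule,
its dilatation $(\mu_\tau^+,\mu_\tau^-)$ is holomorphic in $L^\infty$. This
dilatation need not satisfy the Carleson condition, but it represents the Bers
coordinates of $\gamma_\tau$ in $T(\UU)\times T(\LL)$. So the Bers embedding
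$\varphi_\tau$ of the second coordinate is the Schwarzian derivative of
$G(0,\mu_\tau^-)|_{\UU}$, and $\varphi_\tau(z)$ is holomorphic in $(\tau,z)$
by (E).

Write $\varphi_\tau(z)=\sum_n\psi_n(z)\tau^n$, and choose a small $r>0$ and a
constant $C$ with $\|\varphi_\tau\|_B\le C$ for $|\tau|\le r$. Cauchy's
formula and Minkowski's integral inequality give $\|\psi_n\|_B\le Cr^{-n}$.
Thus the series converges in $B(\UU)$ for $|\tau|<r$. The first coordinate is
treated in the same way.
\end{proof}

\section{The biholomorphic correspondence}

For $\gamma\in\BE$, the Bers coordinates of $h^+$ are represented by
${\rm id}$ and $f^-\circ(f^+)^{-1}$. Hence $h^+\in\BE$ by (A) and (C), and
$\log(H^+)'\in{\rm BMOA}(\UU)$ by (D). The same holds for $h^-$ and $H^-$ on
$\LL$. By (A) and (F), the function \eqref{L} lies in $\BMO$ and is a
logarithm of $\gamma'$ almost everywhere. We need two more properties of it.
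The second is a variant of part of \cite[Theorem 3.6]{WM}.

\begin{lemma}\label{boundary}
Let $\gamma\in\BE$.
$(1)$ $L(\gamma)=\log(h^-)'\circ f^-+\log(f^-)'$ modulo constants.
$(2)$ If $\gamma'$ is locally integrable, then $\gamma$ is locally absolutely
continuous.
\end{lemma}

\begin{proof}
We omit the superscript $+$.

(1) The quotient $Q(z,\zeta)=(H(z)-H(\zeta))/(z-\zeta)$, with $Q(z,z)=H'(z)$,
is continuous and zero-free on $(\UU\cup\R)^2$ minus the real diagonal. This
set is star-shaped about $(i,i)$, so $\log H'$ extends to a continuous branch
of $\log Q$. Suppose that $\log H'$ has a finite non-tangential limit at $x$.
Join $(x+i\varepsilon,x+i\varepsilon)$ to $(x+i\varepsilon,x)$ and then to
$(x+\varepsilon,x)$ by segments. On this path, $Q$ tends to $h'(x)\ne0$
uniformly as $\varepsilon\downarrow0$: on the first segment it is a mean of
$H'$, and on the second we use (F). Hence
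$\log Q(x+\varepsilon,x)\to\log h'(x)$. As $\gamma=h\circ f$, we obtain
$$
L(\gamma)(x)=\lim_{\xi\downarrow x}\log\frac{\gamma(\xi)-\gamma(x)}{\xi-x}
\quad\text{a.e.}
$$
for a branch that is continuous on $\{\xi>x\}$. Such a branch is unique up to
a constant, and the same argument applies to $H^-$.

(2) The function $h'$ is locally integrable, since
$\int_{f(I)}|h'|=\int_I|\gamma'|$. The Poisson integral of $u\in\BMO$ at
$x+iy$ differs from $u_{[x-y,x+y]}$ by at most a constant times $\|u\|_*$ (see
\cite[Chapter VI]{Ga}). For $u=\log|h'|$, Jensen's inequality then gives
$$
|H'(x+iy)|\le\frac C{2y}\int_{x-y}^{x+y}|h'|.
$$
Integrating in $x$ and letting $y\to0$, we get $|h(b)-h(a)|\le C\int_a^b|h'|$
for all $a<b$. Thus $|\gamma(b)-\gamma(a)|\le C\int_a^b|\gamma'|$ as well.
\end{proof}

The separation of variables in the next proof is taken from
\cite[Theorem 4.3]{WM}.

\begin{proposition}\label{holo}
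$L$ is a holomorphic map of $\BE$ into $\BMO$.
\end{proposition}

\begin{proof}
Fix $f^+$ and let the second coordinate of $\gamma$ vary. This family
satisfies (i) and (ii) of Lemma \ref{criterion}. By (A), so does the family
$h^+=\gamma\circ(f^+)^{-1}$, which is therefore holomorphic in $\BE$. By (D),
(A) and \eqref{L}, $L$ is holomorphic in the second coordinate. By Lemma
\ref{boundary} (1), the same argument applies to the first coordinate.
\end{proof}

To invert $L$, we use the usual John--Nirenberg perturbation of a chord-arc
curve (cf.\ \cite{CM,Se}).

\begin{proof}[Proof of Theorem \ref{biholo}]
Fix $\gamma\in\CA$, with chord-arc constant $K$. Write $\gamma=\eta\circ s$,
where $\eta$ has unit speed, $\eta(0)=0$, and $s$ is increasing. By (B),
$s=(\eta^{-1}\circ h^+)\circ f^+$ is strongly quasisymmetric. We represent
each $u\in\BMO$ by the function with $u_{[0,1]}=0$. By the John--Nirenberg
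inequality \cite[VI.2]{Ga}, there is an open ball $D$ about $0$ in $\BMO$ such
that
$$
\frac1{|I|}\int_I|e^{u-u_I}-1|^2\le\frac1{4K^2}
$$
for all $u\in D$ and all $I$. Put $\eta_u(x)=\int_0^xe^u\eta'$. For $I=[a,b]$
and $E\subset I$, the Cauchy--Schwarz inequality gives
$$
|\eta_u(b)-\eta_u(a)|\ge|e^{u_I}|\Bigl(\frac{|I|}K-\frac{|I|}{2K}\Bigr),\qquad
\int_E|\eta_u'|\le2|e^{u_I}|\,|E|^{1/2}|I|^{1/2}.
$$
In particular, $\eta_u$ is injective and
\begin{equation}\label{key}
\int_E|\eta_u'|\le4K\Bigl(\frac{|E|}{|I|}\Bigr)^{1/2}|\eta_u(b)-\eta_u(a)|.
\end{equation}
Fixing $E$ and one endpoint of $I$, we see that $\eta_u(x)\to\infty$ as
$x\to\pm\infty$. Taking $E=I$, we see that $\eta_u(\R)$ is a chord-arc curve
with constant $4K$. Since a chord is no longer than its arc, \eqref{key} also
shows that the arc-length functions $\ell_u(x)=\int_0^x|\eta_u'|$ form a
uniform family.

Now set
$$
\sigma(u)=\frac{\eta_u\circ s}{\eta_u(s(1))}\qquad(u\in D),
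$$
so that $\sigma(0)=\gamma$. This family satisfies (i) of Lemma
\ref{criterion}, by differentiation under the integral sign. The arc-length
function of $\sigma(u)$ is a constant multiple of $\ell_u\circ s$, so (ii)
follows from (A) and (B). Hence $\sigma:D\to\BE$ is holomorphic, with values
in $\CA$.

By (A), $P(u)=L(\gamma)+u\circ s$ is an affine automorphism of $\BMO$. The
derivative of the curve $\sigma(u)$ is a constant multiple of
$e^{u\circ s}\gamma'$. Therefore the holomorphic map $L\circ\sigma-P$ takes
its values in the closed real subspace of purely imaginary functions. This
subspace contains no complex line, so the map has zero derivative. It vanishes
at $0$, and we conclude that $L\circ\sigma=P$ on $D$.

Finally, suppose that $\tilde\gamma\in\BE$ and $L(\tilde\gamma)=P(u)$ for some
$u\in D$. Then $\tilde\gamma'$ is a constant multiple of the locally
integrable function $\sigma(u)'$. By Lemma \ref{boundary} (2) and the
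normalization, $\tilde\gamma=\sigma(u)$. Thus $L^{-1}(P(D))=\sigma(D)$. By
Proposition \ref{holo}, this set is an open neighborhood of $\gamma$ in $\BE$.
It is contained in $\CA$, and $L$ maps it onto the open set $P(D)$ with
holomorphic inverse $\sigma\circ P^{-1}$. The case $u=0$ shows that $\gamma$
is the only preimage of $L(\gamma)$. Since $\gamma\in\CA$ was arbitrary, the
theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} L. Ahlfors and L. Bers, Riemann's mapping theorem for variable
metrics, Ann. of Math. 72 (1960), 385--404.

\bibitem{AZ} K. Astala and M. Zinsmeister, Teichm\"uller spaces and BMOA,
Math. Ann. 289 (1991), 613--625.

\bibitem{BR} L. Bers and H. L. Royden, Holomorphic families of injections,
Acta Math. 157 (1986), 259--286.

\bibitem{BJ} C. J. Bishop and P. W. Jones, Harmonic measure, $L^2$ estimates
and the Schwarzian derivative, J. Anal. Math. 62 (1994), 77--113.

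\bibitem{Ch} S. B. Chae, Holomorphy and Calculus in Normed Spaces, Marcel
Dekker, 1985.

\bibitem{CF} R. R. Coifman and C. Fefferman, Weighted norm inequalities for
maximal functions and singular integrals, Studia Math. 51 (1974), 241--250.

\bibitem{CM} R. R. Coifman and Y. Meyer, Lavrentiev's curves and conformal
mappings, Institut Mittag-Leffler, Report No.~5, 1983.

\bibitem{FKP} R. A. Fefferman, C. E. Kenig and J. Pipher, The theory of
weights and the Dirichlet problem for elliptic equations, Ann. of Math. 134
(1991), 65--124.

\bibitem{Ga} J. B. Garnett, Bounded Analytic Functions, Academic Press, 1981.

\bibitem{JK} D. S. Jerison and C. E. Kenig, Hardy spaces, $A_\infty$, and
singular integrals on chord-arc domains, Math. Scand. 50 (1982), 221--247.

\bibitem{Jo} P. W. Jones, Homeomorphisms of the line which preserve BMO, Ark.
Mat. 21 (1983), 229--231.

\bibitem{KNS} Y. Katznelson, S. Nag and D. P. Sullivan, On conformal welding
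homeomorphisms associated to Jordan curves, Ann. Acad. Sci. Fenn. Ser. A I
Math. 15 (1990), 293--306.

\bibitem{Le} O. Lehto, Univalent Functions and Teichm\"uller Spaces, Springer,
1987.

\bibitem{Ma} K. Matsuzaki, Simultaneous uniformization of chord-arc curves and
BMO Teichm\"uller space, arXiv:2410.06635.

\bibitem{Pom} Ch. Pommerenke, Boundary Behaviour of Conformal Maps, Springer,
1992.

\bibitem{Se} S. Semmes, Quasiconformal mappings and chord-arc curves, Trans.
Amer. Math. Soc. 306 (1988), 233--263.

\bibitem{SWei} Y. Shen and H. Wei, Universal Teichm\"uller space and BMO, Adv.
Math. 234 (2013), 129--148.

\bibitem{SW} Y. Shen and L. Wu, Weil--Petersson Teichm\"uller space III:
dependence of Riemann mappings for Weil--Petersson curves, arXiv:1907.12262.

\bibitem{WM} H. Wei and K. Matsuzaki, BMO embeddings, chord-arc curves, and
Riemann mapping parametrization, arXiv:2111.14312.

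\end{thebibliography}

\end{document}
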